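# Sterile neutrino sensitivity below sin²2θ_μe = 10⁻⁴ with a future NINJA-like detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the 3+1 sensitivity of a NINJA-like emulsion detector on the J-PARC beam axis, which Barčot et al. recently placed near $\sin^22\theta_{\mu e}=10^{-3}$. We derive a closed-form upper bound on the expected limit, with the second mixing parameter and all nuisance parameters profiled. Above an explicit exposure, the muon-like sample removes the known cancellation between $\nu_e$ appearance and disappearance. The intrinsic $\nu_e$ component then supplies most of the signal, and the limit falls as the inverse of the exposure instead of its inverse square root. We evaluate the bound for an analytic spectrum matched to published T2K flux properties, keeping the exposure, efficiencies and background totals of the earlier study. With all normalizations free, 10 ton-years exclude $\sin^22\theta_{\mu e}>7.8\times10^{-5}$ at 95% C.L. for $\Delta m^2_{41}=2.5$ and $10~\mathrm{eV}^2$. At 5 and $20~\mathrm{eV}^2$ the values are $1.7\times10^{-4}$ and $1.4\times10^{-4}$. With an unconstrained cubic distortion of each spectrum, the bounds at 5, 10 and $20~\mathrm{eV}^2$ lie between $1.6\times10^{-4}$ and $3.4\times10^{-4}$. Like the earlier projection, ours uses an idealized error model, and we quantify the shape precision it requires.

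## 1 Introduction

The excesses seen by LSND [1] and MiniBooNE [2] motivated a long search for a sterile neutrino with a mass near 1 eV. MicroBooNE has now excluded the one-sterile-neutrino explanation of these excesses at 95% C.L. [3]. KATRIN [4], MINOS+ with Daya Bay [5], and ICARUS [6] also report no signal. A new experiment is therefore most useful if it reaches well below $\sin^22\theta_{\mu e}\sim10^{-3}$. Barčot et al. [7] studied a lead–emulsion detector of the NINJA type, 280 m from the J-PARC target, and found the on-axis SS floor to be the best location. They place its sensitivity in the $10^{-3}$ region, with 4–6 ton-years being about as constraining as MicroBooNE. To our knowledge this is the only projection for such a detector. Here we show that the same detector and exposure can reach below $10^{-4}$.

Two known facts enter the argument. First, the appearance amplitude is approximately one quarter of the product of the two disappearance amplitudes [8, 9]. This relation underlies the combination of separate experiments in Ref. [5]. Second, the disappearance of intrinsic $\nu_e$ can cancel the appearance signal [10, 11], a degeneracy that MicroBooNE resolved with two beams [3]. Several channels have been studied numerically for the DUNE near detector [12, 13] and nuSCOPE [14], and analytic sensitivity formulae exist for reactor experiments [15]. We add a closed bound on the profiled limit for one detector in one beam, a sufficient condition for the degeneracy to be absent, and the exposure law that follows. No simulation is used: all our sensitivities come from elementary integrals, evaluated by hand.

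Section 2 derives the bound and section 3 specifies the beam and the detector. Section 4 gives the sensitivities, and section 5 concludes. The integrals are in Appendix A, and other experiments are discussed in Appendix B.

## 2 Theoretical formalism

Let $x=|V_{e4}|^2$ and $y=|V_{\mu4}|^2$. At short baselines,

$$P_{ee}=1-a_e\sin^2\phi,\qquad P_{\mu\mu}=1-a_\mu\sin^2\phi,\qquad P_{\mu e}=a\sin^2\phi, \tag{2.1}$$

where $\phi=\Delta m^2_{41}L/4E$ and

$$a_e=4x(1-x),\qquad a_\mu=4y(1-y),\qquad a\equiv\sin^22\theta_{\mu e}=4xy. \tag{2.2}$$

We scan the whole square $0\le x,y\le1/2$. Outside it, $\nu_e$ or $\nu_\mu$ would consist mainly of the heavy state, in conflict with solar and atmospheric oscillations [9, 16]. This is the only external constraint on the mixing that we use.

*Event spectra and $\chi^2$*

Let $N$ be the number of unoscillated $\nu_\mu$ charged-current (CC) interactions. Let $f(E)$ be their normalized distribution in reconstructed energy, and write $\langle F\rangle=\int Ff\,dE$. We denote by

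- $s(E)\in[0,1]$ the value of $\sin^2\phi$ averaged over the resolution;
- $\epsilon$ the signal efficiency;
- $r(E)$ the ratio of intrinsic $\nu_e$ events to $\nu_\mu$ CC interactions;
- $m$ the corresponding ratio for misidentified CC and neutral-current (NC) events.

With $b=m+r$, the muon-like and electron-like spectra are

$$n_\mu=\epsilon Nf\Big[1-a_\mu s+p_\mu+\sum_k\xi_{\mu k}h_{\mu k}\Big], \tag{2.3}$$

$$n_e=Nf\Big[b-(ra_e+\tilde m a_\mu-\epsilon a)\,s+p_e+b\sum_k\xi_{ek}h_{ek}\Big]. \tag{2.4}$$

The constant $\tilde m$ describes the depletion of the misidentified events. It depends on $|V_{\tau4}|$, and we allow any value in $[0,m]$. The unoscillated totals are $N_\mu=\epsilon N$ and $N_e=\langle b\rangle N$.

There are two kinds of systematic uncertainty. The functions $p_\mu$ and $p_e$ range independently, without penalty, over a linear space $H$. The remaining distortions $h_{\alpha k}(E)$ have independent unit Gaussian pulls $\xi_{\alpha k}$. Their shapes are arbitrary, and only their total r.m.s. sizes will matter:

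$$\eta_\mu^2=\sum_k\langle h_{\mu k}^2\rangle,\qquad \eta_e^2=\sum_k\frac{\langle b\,h_{ek}^2\rangle}{\langle b\rangle}. \tag{2.5}$$

We take the unoscillated spectra $n^0_\alpha$ as data and use the large-sample form of the pull method [17],

$$\chi^2=\min_{p,\,\xi}\sum_{\alpha=\mu,e}\Big[\int\frac{(n_\alpha-n_\alpha^0)^2}{n^0_\alpha}\,dE+\sum_k\xi_{\alpha k}^2\Big]. \tag{2.6}$$

As in a fit with a fixed covariance matrix, products of pulls and oscillation amplitudes are omitted. We also omit $\nu_e\to\nu_\mu$, which is smaller than the muon deficit by a factor of order $rx$. Eqs. (2.3)–(2.6) define the model, and no further approximation is made.

Following Ref. [7], a point is excluded if $\chi^2>q=5.99$. The profiled limit $a_{\rm lim}$ is the largest $a$ among the points that are not excluded.

*Reduction to two weighted counts*

Choose weights $w_\mu(E)$ and $w_e(E)$ with $\langle w_\alpha p\rangle=0$ for all $p\in H$. Weighted counts of this kind are familiar from optimal observables [18]. Suppose that $\langle w_\mu s\rangle$, $\langle w_es\rangle$ and $\langle w_ers\rangle$ are positive, and define

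$$A_\mu^2=\frac{q\,\langle w_\mu^2\rangle(1+N_\mu\eta_\mu^2)}{N_\mu\langle w_\mu s\rangle^2},\qquad 
A_e^2=\frac{q\,\langle b\,w_e^2\rangle(1+N_e\eta_e^2)}{N\langle w_ers\rangle^2},\qquad 
r_*=\frac{\langle w_ers\rangle}{\langle w_es\rangle}. \tag{2.7}$$

Here $A_\mu$ and $A_e$ are the sensitivities to each disappearance amplitude alone, and $r_*$ is an effective $\nu_e$ contamination. We first show that

$$\frac{\chi^2}{q}\ \ge\ \frac{a_\mu^2}{A_\mu^2}+\frac1{A_e^2}\Big(a_e+\frac{\tilde m a_\mu-\epsilon a}{r_*}\Big)^2. \tag{2.8}$$

Put $d=(n_e-n_e^0)/(Nf)$ and $D=\langle w_e(ra_e+\tilde ma_\mu-\epsilon a)s\rangle$. The weight annihilates $p_e$, so Eq. (2.4) gives

$$D=-\langle w_ed\rangle+\sum_k\xi_{ek}\langle w_eb\,h_{ek}\rangle .$$

By the Cauchy–Schwarz inequality,

$$D^2\le\Big[N\langle d^2/b\rangle+\sum_k\xi_{ek}^2\Big]\Big[\frac{\langle b\,w_e^2\rangle}{N}+\sum_k\langle w_eb\,h_{ek}\rangle^2\Big].$$

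The first bracket is the electron-like term of Eq. (2.6). Since $\langle w_eb\,h_{ek}\rangle^2\le\langle b\,w_e^2\rangle\langle b\,h_{ek}^2\rangle$, the second bracket is at most $\langle b\,w_e^2\rangle(1+N_e\eta_e^2)/N$. This gives the second term of Eq. (2.8) for all values of the nuisance parameters. The same steps applied to Eq. (2.3), with $b\to1$ and $N\to N_\mu$, give the first term.

*Bound on the profiled limit*

For $A_\mu<1$, define

$$y_0=\tfrac12\big(1-\sqrt{1-A_\mu}\big),\qquad \kappa=\frac{\epsilon\,y_0}{r_*}. \tag{2.9}$$

The number $\kappa$ compares the reach in $|V_{\mu4}|^2$ with the contamination of the beam. Our main result is that

$$\boxed{\ 2\kappa+A_e<1\quad\Longrightarrow\quad a_{\rm lim}\le\frac{y_0\,A_e}{1-\kappa+\sqrt{(1-\kappa)^2-A_e}}\ } \tag{2.10}$$

for any spectrum and any $\Delta m^2_{41}$.

To prove this, take a point with $\chi^2\le q$ and put $\tau=a_\mu/A_\mu$. Eq. (2.8) gives $\tau\le1$. Since $y(1-y)$ increases on $[0,1/2]$, we have $y\le y_0$, and therefore

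$$y=\tau y_0\,\frac{1-y_0}{1-y}\le\tau y_0. \tag{2.11}$$

It follows that $\epsilon a/r_*\le4x\kappa\tau$. Because $\tilde ma_\mu\ge0$, Eq. (2.8) now implies

$$4x(1-x-\kappa\tau)\le A_e\sqrt{1-\tau^2}. \tag{2.12}$$

In particular, $4x(1-\kappa-x)\le A_e$. The left side of this inequality is a concave parabola, and at $x=1/2$ it equals $1-2\kappa>A_e$. The inequality therefore fails between the two real roots

$$x_\pm=\tfrac12\Big[1-\kappa\pm\sqrt{(1-\kappa)^2-A_e}\Big], \tag{2.13}$$

which satisfy $x_-<1/2<x_+$. Hence $x\le x_-$, and $1-x-\kappa\tau\ge1-\kappa-x_-=x_+$. Combining Eqs. (2.11) and (2.12),

$$a=4xy\le\frac{y_0A_e}{x_+}\,\tau\sqrt{1-\tau^2}\le\frac{y_0A_e}{2x_+},$$

which is Eq. (2.10).

## 3 Assumptions used for the NINJA-like detector

We consider the SS floor, with $L=280$ m and an exposure of 10 ton-years. The totals come from tables 1 and 2 of Ref. [7]. These list 37370 misidentified $\nu_\mu$ CC events at a rate of 1%, 6254 NC events, and 31109 intrinsic $\nu_e+\bar\nu_e$ events. Together with the signal efficiency used there, this gives

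$$N=3.737\times10^6,\qquad \epsilon=0.95,\qquad m=0.0117,\qquad \langle r\rangle=0.0083. \tag{3.1}$$

We take the $\nu_e$ and $\nu_\mu$ cross sections to be equal and give the NC events the $\nu_\mu$ CC shape. We do not count the statistics of the 1.4% wrong-sign component of the muon-like sample.

For the spectral shapes we use the on-axis flux properties published by T2K [19]. The mean energy is 1.51 GeV, with an r.m.s. spread of 0.76 GeV below the mean and 0.84 GeV above it. With $t=E/(0.43~\mathrm{GeV})$, a flux proportional to $t^{5/2}e^{-t}$ has mean 1.505 GeV and r.m.s. 0.80 GeV. For a cross section proportional to $E$, our benchmark is

$$f\,dE=\frac{t^{7/2}e^{-t}}{\Gamma(9/2)}\,dt,\qquad r=0.0045+0.0008\,(t-4)^2. \tag{3.2}$$

This $r$ has the average required by Eq. (3.1). It also follows the published flavour composition, as table 1 shows.

**Table 1.** On-axis $\nu_e/\nu_\mu$ flux ratio in percent. The first row is formed from table I of Ref. [19].

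| $E$ (GeV) | 0–1 | 1–2 | 2–3 | 3–4 | >4 |
|---|---|---|---|---|---|
| T2K | 0.96 | 0.52 | 0.73 | 2.2 | 4.0 |
| Benchmark | 0.93 | 0.52 | 0.68 | 1.7 | 4.0 |

The benchmark is not the spectrum used in Ref. [7], and it has no separate kaon tail. For $a=10^{-3}$ and $\Delta m^2_{41}=5~\mathrm{eV}^2$ it gives 2162 appearance events, compared with 2858 there. The numbers in section 4 therefore refer to the benchmark, while Eq. (2.10) can be applied directly to any tabulated flux.

For the resolution, we let the true $L/E$ follow a Student distribution about its reconstructed value, with three degrees of freedom and 15% r.m.s. Then

$$s=\tfrac12\big[1-(1+0.3\phi)\,e^{-0.3\phi}\cos2\phi\big]. \tag{3.3}$$

For $\phi<6.8$ this damps the oscillation more than the factor $e^{-0.02\phi^2}$ of a Gaussian with the 10% width adopted in Ref. [7].

We consider two choices for the free distortions.

- **Normalization case:** $H=\mathrm{span}\{1,r\}$. The $\nu_\mu$, intrinsic $\nu_e$ and misidentified components each have a free normalization, in place of the 5% and 10% priors of Ref. [7]. In the muon-like sample, the function $r$ stands in for the wrong-sign fraction, which has a similar shape [19].
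- **Cubic case:** $H$ consists of all polynomials in $E$ of degree at most three. This includes a free normalization and a free tilt of every component, so it contains the shape error of Ref. [7].

We set $\eta_\mu=\eta_e=0$ unless stated otherwise. With $\Pi$ the orthogonal projection onto $H$, we use the weights

$$w_\mu=s-\Pi s,\qquad w_e=rs-\Pi(rs). \tag{3.4}$$

## 4 Results

*Sensitivity at the SS floor*

Table 2 lists the quantities entering Eq. (2.10), which are evaluated in Appendix A. The condition $2\kappa+A_e<1$ holds in all eight cases. With free normalizations the bound is $7.8\times10^{-5}$ at 2.5 and $10~\mathrm{eV}^2$. It is weaker at $5~\mathrm{eV}^2$, where $rs$ is nearly flat over much of the spectrum and so resembles a change in the misidentification rate.

**Table 2.** Upper bounds on the expected 95% C.L. limit for 10 ton-years, rounded up. The last row is a lower bound on the limit from appearance alone, Eq. (4.1), rounded down.

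| $\Delta m^2_{41}$ (eV²) | 2.5 | 5 | 10 | 20 |
|---|---|---|---|---|
| *Normalization case* | | | | |
| $10^3A_\mu$ | 5.76 | 6.36 | 4.74 | 6.17 |
| $A_e$ | 0.0888 | 0.1535 | 0.1115 | 0.1478 |
| $r_*$ (%) | 0.957 | 0.733 | 0.988 | 1.063 |
| $\kappa$ | 0.143 | 0.206 | 0.114 | 0.138 |
| $10^4a_{\rm lim}\le$ | **0.78** | **1.7** | **0.78** | **1.4** |
| *Cubic case* | | | | |
| $10^3A_\mu$ | 18.7 | 8.95 | 6.40 | 6.39 |
| $A_e$ | 0.303 | 0.193 | 0.222 | 0.153 |
| $r_*$ (%) | 1.366 | 0.749 | 0.557 | 1.089 |
| $\kappa$ | 0.326 | 0.285 | 0.273 | 0.139 |
| $10^4a_{\rm lim}\le$ | **14** | **3.4** | **2.8** | **1.6** |
| *Appearance alone:* $10^4a_{\rm lim}\ge$ | 6.3 | 4.6 | 4.2 | 5.5 |

To measure the gain on a common spectrum, consider a fit that keeps only the appearance term and has a single 10% error on the background normalization. Its $\chi^2$ is at most the value obtained by lowering the background by the fraction $\epsilon a\langle s\rangle/\langle b\rangle$. Since $b\ge b_{\min}=0.0162$,

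$$\chi^2_{\rm app}\le\epsilon^2a^2\left[N\Big(\frac{\langle s^2\rangle}{b_{\min}}-\frac{\langle s\rangle^2}{\langle b\rangle}\Big)+\frac{\langle s\rangle^2}{(0.1\langle b\rangle)^2}\right]. \tag{4.1}$$

This gives the last row of table 2. In the normalization case our limits are stronger by factors of at least 8.2, 2.8, 5.5 and 3.9. At 5, 10 and $20~\mathrm{eV}^2$, even the cubic case is stronger than this appearance fit, which has no shape error at all.

A second comparison needs no spectrum. With no systematic errors and only the 1% misidentification background, $s\le1$ gives $\chi^2_{\rm app}\le\epsilon^2a^2N/0.01$. An appearance fit with these rates can therefore never reach below $1.3\times10^{-4}$. Our bounds at 2.5 and $10~\mathrm{eV}^2$ lie below this value too.

Ref. [7] includes all three channels, but does not state how $x/y$ is treated at fixed $a$. On the two-flavour line $x+y=1$ one has $a_e=a_\mu=a$, so the fit is essentially an appearance fit. This would be consistent with a contour near $10^{-3}$, but we cannot confirm that it is the origin of the difference.

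*Role of the $\nu_\mu$ disappearance channel*

For small $x$ and $\tilde m=0$, the second term of Eq. (2.8) vanishes at $y\simeq r_*/\epsilon\approx10^{-2}$. This is the degeneracy of Refs. [10, 11]. In the normalization case, the muon-like sample requires $y\le y_0=(1.2\text{–}1.6)\times10^{-3}$, well below that value. The condition in Eq. (2.10) guarantees that the degeneracy is removed for all $x\le1/2$, without a second beam or detector.

*Role of the $\nu_e$ disappearance channel*

At any allowed point, the weighted loss of intrinsic $\nu_e$ exceeds the weighted appearance signal by a factor of at least $(1-x_-)/\kappa$. In the normalization case this factor is above 4.5. Near the limit, a sterile neutrino thus shows up as a deficit of electron-like events, and the intrinsic contamination amplifies the signal.

The inequality $x\le x_-$ also gives limits on $\nu_e$ disappearance with $y$ profiled. At the four masses they are $\sin^22\theta_{ee}\le0.11$, $0.20$, $0.13$ and $0.18$.

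Any admissible weight gives a valid bound. As a check we took $w_e=w_\mu$, which gives much less weight to the high-energy tail at 10 and $20~\mathrm{eV}^2$. In the normalization case this gives $10^4a_{\rm lim}\le0.83$, $3.5$, $0.70$ and $1.4$. The choice of weight matters appreciably only at $5~\mathrm{eV}^2$.

*Role of exposure*

Let $X$ be the exposure. For $\eta_\mu=\eta_e=0$, both $A_\mu$ and $A_e$ scale as $X^{-1/2}$, while $r_*$ is fixed. The condition in Eq. (2.10) therefore holds above a threshold, and

$$a_{\rm lim}\le\tfrac18A_\mu A_e\,\big[1+O(X^{-1/2})\big]=O(1/X). \tag{4.2}$$

This power of $X$ cannot be improved. Take $a_\mu^2=q/2N_\mu$ and $a_e^2=q/2N_e$, so that $a_\mu<a_e$. For large $X$ we have $\epsilon y\le(1-x)\min r$, and hence

$$0\le ra_e+\tilde ma_\mu-\epsilon a\le b\,a_e$$

at every energy. Setting all nuisance parameters to zero gives $\chi^2\le N_\mu a_\mu^2+N_ea_e^2=q$. The point is allowed, so

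$$a_{\rm lim}\ge\tfrac14a_\mu a_e=\frac{q}{8\sqrt{N_\mu N_e}}\propto\frac1X. \tag{4.3}$$

In the normalization case at $10~\mathrm{eV}^2$, the threshold is about 1.2 ton-years. The bounds for 4, 10 and 40 ton-years are $2.2\times10^{-4}$, $7.8\times10^{-5}$ and $1.8\times10^{-5}$. Four ton-years thus give a stronger limit than the appearance fit of Eq. (4.1) can give with ten.

*Role of systematic uncertainties*

Table 2 holds for distortions of any size within $H$. Distortions outside $H$ enlarge $A_\alpha$ by the factor $\sqrt{1+N_\alpha\eta_\alpha^2}$. This is a worst case, which covers a distortion shaped exactly like the oscillation. In the normalization case at $10~\mathrm{eV}^2$ we find

$$a_{\rm lim}\le\begin{cases}2.0\times10^{-4}, & (\eta_\mu,\eta_e)=(0.05\%,\ 0.5\%),\\ 6.6\times10^{-4}, & (\eta_\mu,\eta_e)=(0.1\%,\ 1\%).\end{cases} \tag{4.4}$$

The guaranteed gain therefore needs oscillation-like distortions to stay below about 0.1% in the muon-like spectrum and 1% in the electron-like spectrum. The error model of Ref. [7] sets such distortions to zero, so the comparison with that study is on equal terms. For a real detector the requirement is demanding, and we have not shown that it can be met. For nonzero $\eta_\mu$ and $\eta_e$, the bound also stops improving once both $N_\alpha\eta_\alpha^2$ are large.

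## 5 Conclusion

We have derived a closed upper bound, Eq. (2.10), on the profiled 3+1 limit from a single detector in a single beam. Once the reach in $|V_{\mu4}|^2$ lies sufficiently far below the effective $\nu_e$ contamination, appearance and disappearance can no longer cancel. The limit on $\sin^22\theta_{\mu e}$ is then set by the product of two disappearance sensitivities, and it falls inversely with exposure.

For a NINJA-like detector on the SS floor with 10 ton-years, our benchmark gives $\sin^22\theta_{\mu e}\le7.8\times10^{-5}$ at 2.5 and $10~\mathrm{eV}^2$, with all normalizations free. This is about an order of magnitude below the sensitivity region quoted in Ref. [7]. It is at least five times stronger than an appearance fit on the same spectrum. With free cubic distortions the bound still reaches $1.6\times10^{-4}$, at $20~\mathrm{eV}^2$.

These values are projections for an analytic spectrum and an effective detector response. The next step is to evaluate Eqs. (2.5) and (2.7) with the full flux, cross-section and detector models.

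## Appendix A: Evaluation of the spectral averages

Write $\phi=\lambda/t$, with $\lambda=0.825\,\Delta m^2_{41}/\mathrm{eV}^2$. Put $\rho=0.3\lambda$ and $\zeta=\rho+2i\lambda$. Eq. (3.3) becomes

$$c\equiv1-2s=\mathrm{Re}\big[(1+\rho/t)\,e^{-\zeta/t}\big].$$

Let $I_j(\zeta)=\langle t^je^{-\zeta/t}\rangle$ and $z=2\sqrt\zeta$. The integral $\int_0^\infty t^{-1/2}e^{-\nu t-\zeta/t}dt=\sqrt{\pi/\nu}\,e^{-2\sqrt{\nu\zeta}}$ and its $\nu$-derivative at $\nu=1$ give two starting values. Integration by parts gives the rest:

$$I_{-4}=\tfrac{16}{105}e^{-z},\qquad I_{-3}=\tfrac{8}{105}(1+z)e^{-z},\qquad I_{j+1}=\big(j+\tfrac92\big)I_j+\zeta I_{j-1}. \tag{A.1}$$

All the moments we need are then

$$\langle t^jc\rangle=\mathrm{Re}\,[I_j+\rho I_{j-1}](\zeta),\qquad 
\langle t^jc^2\rangle=\tfrac12\sum_{\zeta'=2\rho,\,2\zeta}\mathrm{Re}\,[I_j+2\rho I_{j-1}+\rho^2I_{j-2}](\zeta'). \tag{A.2}$$

Define $R=(t-4)^2+5.625$, so that $r=0.0008R$, and put $g=Rc$. The Laguerre polynomials $\ell_n$ that are orthonormal for $f$ obey $\ell_0=1$ and

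$$(t-4)\,\ell_n=\beta_{n+1}\ell_{n+1}+\big(2n+\tfrac12\big)\ell_n+\beta_n\ell_{n-1},\qquad \beta_n=\sqrt{n(n+7/2)}. \tag{A.3}$$

In the normalization case, an orthonormal basis of $H$ is $\ell_0$ and $\sqrt{0.45}\,\ell_1+\sqrt{0.55}\,\ell_2$. In the cubic case it is $\ell_0,\dots,\ell_3$.

Let $\hat c=c-\Pi c$ and $\hat g=g-\Pi g$. Since $1$ and $r$ belong to $H$, the weights are $w_\mu=-\hat c/2$ and $w_e=-0.0004\,\hat g$. Eq. (2.7) becomes

$$A_\mu=\frac{2.598\times10^{-3}}{\sqrt{\langle\hat c^2\rangle}},\qquad 
A_e=3.165\,\frac{\sqrt{0.0117\langle\hat g^2\rangle+0.0008\langle R\hat g^2\rangle}}{\langle\hat g^2\rangle},\qquad 
r_*=0.0008\,\frac{\langle\hat g^2\rangle}{\langle\hat c\hat g\rangle}. \tag{A.4}$$

Table 3 gives the coefficients $c_n=\langle c\,\ell_n\rangle$ and $g_n=\langle g\,\ell_n\rangle$, together with the second moments. The averages $\langle\hat c^2\rangle$, $\langle\hat c\hat g\rangle$ and $\langle\hat g^2\rangle$ follow by subtracting the components in $H$. The remaining one is

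$$\langle R\hat g^2\rangle=\langle Rg^2\rangle-2\langle g\,R\,\Pi g\rangle+\langle R\,(\Pi g)^2\rangle ,$$

which by Eq. (A.3) needs $g_n$ only up to $n=5$. In Eq. (4.1) we use $\langle s\rangle=(1-c_0)/2$ and $\langle s^2\rangle=(1-2c_0+\langle c^2\rangle)/4$.

**Table 3.** Intermediate values from Eqs. (A.1)–(A.3).

| $\Delta m^2_{41}$ (eV²) | 2.5 | 5 | 10 | 20 |
|---|---|---|---|---|
| $c_0$ | 0.3950 | −0.2180 | −0.2984 | 0.0536 |
| $c_1$ | 0.3824 | 0.3495 | −0.2555 | −0.0461 |
| $c_2$ | −0.2037 | 0.0664 | 0.2664 | −0.1991 |
| $c_3$ | 0.0847 | −0.1917 | 0.0143 | 0.0443 |
| $g_0$ | 5.0977 | 0.4295 | −2.8476 | −1.1381 |
| $g_1$ | 9.4916 | 6.9136 | −2.4974 | −4.8929 |
| $g_2$ | 4.0138 | 5.3147 | 3.3723 | −6.3314 |
| $g_3$ | 1.9405 | 0.2548 | 2.7205 | 0.0563 |
| $g_4$ | −0.9265 | 0.6706 | −1.3014 | 3.2830 |
| $g_5$ | 0.183 | −0.858 | 0.587 | −1.482 |
| $\langle c^2\rangle$ | 0.37028 | 0.29500 | 0.39022 | 0.21208 |
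| $\langle cg\rangle$ | 5.2186 | 3.2417 | 3.3765 | 2.8690 |
| $\langle g^2\rangle$ | 139.866 | 82.051 | 39.741 | 84.951 |
| $\langle Rg^2\rangle$ | 7648.3 | 5123.3 | 1366.6 | 4350.9 |
| *Normalization case* | | | | |
| $\langle\hat c^2\rangle$ | 0.2032 | 0.1670 | 0.3005 | 0.1773 |
| $\langle\hat c\hat g\rangle$ | 2.220 | 0.902 | 2.505 | 1.506 |
| $\langle\hat g^2\rangle$ | 26.57 | 8.263 | 30.95 | 20.01 |
| $\langle R\hat g^2\rangle$ | 307 | 80.0 | 1032 | 799 |
| *Cubic case* | | | | |
| $\langle\hat c^2\rangle$ | 0.0194 | 0.0842 | 0.1647 | 0.1655 |
| $\langle\hat c\hat g\rangle$ | 0.229 | 0.615 | 0.951 | 1.442 |
| $\langle\hat g^2\rangle$ | 3.914 | 5.758 | 6.622 | 19.63 |
| $\langle R\hat g^2\rangle$ | 119 | 70.2 | 173 | 835 |

## Appendix B: Comparison with other bounds

Direct appearance limits in this mass range are of order $10^{-3}$. NOMAD, for example, obtained $\sin^22\theta_{\mu e}<1.4\times10^{-3}$ at 90% C.L. for large $\Delta m^2_{41}$ [20]. Solar data require $x\lesssim0.02$ [16], and accelerator data bound $y$ at the level of $10^{-2}$ [5]. Together these correspond to $a$ of several times $10^{-4}$, which is an order-of-magnitude estimate and not a joint fit. The normalization-case values of table 2 lie below these levels. The measured limits, however, include complete systematic errors, and our projection does not.

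The DUNE near detector studies [12, 13] assume far larger exposures and different error models, and we make no claim to surpass them. Eq. (2.10) applies to any experiment whose samples have the form of Eqs. (2.3) and (2.4).

## References

[1] LSND collaboration, Phys. Rev. D 64 (2001) 112007.

[2] MiniBooNE collaboration, Phys. Rev. D 103 (2021) 052002.

[3] MicroBooNE collaboration, Nature 648 (2025) 64, arXiv:2512.07159.

[4] KATRIN collaboration, Nature 648 (2025) 70, arXiv:2503.18667.

[5] MINOS+ and Daya Bay collaborations, Phys. Rev. Lett. 125 (2020) 071801, arXiv:2002.00301.

[6] ICARUS collaboration, arXiv:2603.22557.

[7] D. Barčot et al., *Feasibility study of light sterile neutrino searches with a future NINJA-like detector*, arXiv:2606.30135.

[8] N. Okada and O. Yasuda, Int. J. Mod. Phys. A 12 (1997) 3669.

[9] S. M. Bilenky, C. Giunti and W. Grimus, Eur. Phys. J. C 1 (1998) 247.

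[10] C. A. Argüelles et al., Phys. Rev. Lett. 128 (2022) 241802.

[11] MicroBooNE collaboration, Phys. Rev. Lett. 130 (2023) 011801.

[12] J. Hernández-García, J. López-Pavón and S. Urrea, arXiv:2604.20951.

[13] DUNE collaboration, arXiv:2611.10271.

[14] A. Blanchet et al., arXiv:2606.14263.

[15] H. Sugiyama and O. Yasuda, arXiv:hep-ph/0508090.

[16] K. Goldhagen, M. Maltoni, S. E. Reichard and T. Schwetz, Eur. Phys. J. C 82 (2022) 116.

[17] G. L. Fogli, E. Lisi, A. Marrone, D. Montanino and A. Palazzo, Phys. Rev. D 66 (2002) 053010.

[18] D. Atwood and A. Soni, Phys. Rev. D 45 (1992) 2405.

[19] T2K collaboration, Phys. Rev. D 93 (2016) 072002, arXiv:1509.06940.

[20] NOMAD collaboration, Phys. Lett. B 570 (2003) 19.
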